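# Dipole matrix elements of Ca⁺ from two null measurements on a clock transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a relation that fixes the strength of the 4²S₁/₂ ↔ 4²P₁/₂ line of ⁴⁰Ca⁺ from the static differential polarizability of the clock transition, its infrared magic wavelength and one branching fraction. Published data give a reduced matrix element of 2.8885(26) ea₀ and a 4²P₁/₂ lifetime of 6.924(12) ns. For the 3²D₅/₂ ↔ 4²P₃/₂ line we obtain 3.2785(21) ea₀. The uncertainties are smaller than those of the best previous values by factors of 1.7, 2.2 and almost 3. Atomic theory enters through two fine-structure ratios and a correction of 1.3%.

---

Optical clocks can locate the point at which a field shift vanishes with great accuracy, without knowledge of the field strength. Absolute line strengths are much harder to obtain. They are needed to test many-body calculations [1,2] and to model the polarizability curves by which one clock ion calibrates another [3,4].

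Several techniques have reached the 10⁻³ level for dipole matrix elements. For Ba⁺, these include Rydberg spectroscopy [5] and the comparison of light shifts with scattering rates [6]. For neutral Sr, a static polarizability and a magic wavelength have been used to adjust calculated matrix elements [7]. Barrett, Arnold and Safronova showed how branching fractions and zero crossings constrain the polarizability of an ion clock and eliminate most of its ultraviolet part [3]. Jayjong *et al.* extended that approach and used it to extrapolate the scalar polarizability curve of Ca⁺ [4].

For ⁴⁰Ca⁺, the most accurate value of $\mathcal D=|\langle P_{1/2}\|\hat{\mathbf d}\|S_{1/2}\rangle|$ known to us is still 2.8928(43) ea₀, measured by Hettrich *et al.* [8]. Meir *et al.* transferred it to the other 4p lines by means of calculated ratios, and also measured the 4²P₃/₂ lifetime [9]. Huang *et al.* measured the static differential polarizability of the 4²S₁/₂ ↔ 3²D₅/₂ clock transition [10] and later an infrared magic wavelength [11]. From the latter they extracted 3.295(15) ea₀ for the 854 nm line. Taken alone, either clock measurement gives a line strength only after subtraction of a calculated background of about 6 a.u.

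In this work, we combine the two clock measurements so that the static contributions of all intermediate states with $J'=3/2$ drop out of the 3²D₅/₂ polarizability. This includes the leading core–valence correction. The remaining background is suppressed by a factor of five, and $\mathcal D$ follows without any measured lifetime or scattering rate. To our knowledge, this combination has not been used before. We report no new measurement or structure calculation.

We use atomic units and consider light of frequency $\omega$, linearly polarized along the magnetic field. The polarizabilities of the ground state and of the sublevel $m$ of 3²D₅/₂ are

$$
\alpha_S(\omega)=\sum_k s_k(1+u_k),\qquad
\alpha_m(\omega)=\sum_k g_k(m)\,a_k(1+u_k), \tag{1}
$$

with

$$
s_k=\frac{|\langle k\|\hat{\mathbf d}\|S_{1/2}\rangle|^2}{3\omega_k},\qquad
a_k=\frac{|\langle k\|\hat{\mathbf d}\|D_{5/2}\rangle|^2}{9\omega_k},\qquad
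u_k=\frac{\omega^2}{\omega_k^2-\omega^2}.
$$

Here $\omega_k$ is measured from the level concerned. The sums cover all odd-parity states, including the continuum and core excitations. We label the principal lines by their wavelengths in nm.

The angular weight $g_k(m)$ depends only on $m$ and on the angular momentum $J'$ of state $k$. For every $J'$ it obeys (Supplement, Sec. 2)

$$
g_k(3/2)=\tfrac65-\tfrac15\,g_k(5/2), \tag{2}
$$

and $g_k(5/2)=0$ for $J'=3/2$.

The *static* measurement finds the trap drive frequency at which the Stark and time-dilation shifts of micromotion cancel. It gives [10]

$$
\Delta\alpha_0=\sum_k a_k-\sum_k s_k=-44.079(13). \tag{3}
$$

The *optical* measurement finds the wavelength at which $\alpha_{3/2}=\alpha_S$. For the polarization assumed here it is $\lambda_m=1056.37(9)$ nm [11]. From now on, $u_k$ is evaluated at $\lambda_m$.

We subtract 6/5 of Eq. (3) from $\alpha_{3/2}-\alpha_S=0$ and use Eq. (2):

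$$
-\tfrac65\Delta\alpha_0=-\tfrac15\sum_k g_k(5/2)a_k+\sum_k g_k(3/2)a_ku_k+\sum_k s_k\left(\tfrac15-u_k\right).
$$

Separating the three lines that lead to the 4p doublet gives

$$
-\tfrac65\Delta\alpha_0=\tfrac65a_{854}u_{854}+s_{397}\left(\tfrac15-u_{397}\right)+s_{393}\left(\tfrac15-u_{393}\right)-\tfrac15w+\eta, \tag{4}
$$

where

$$
w=\alpha_{5/2}(0)-{\sum_k}'s_k,\qquad
\eta={\sum_k}'g_k(3/2)a_ku_k-{\sum_k}'s_ku_k. \tag{5}
$$

Primes exclude the 4p doublet. Equation (4) is exact in the electric-dipole approximation.

Both remainders are small. The first, $w$, involves only the stretched sublevel $m=5/2$, which this polarization does not couple to any p state. No core orbital has $|m|=5/2$, so the valence electron in this sublevel blocks no core excitation. The core polarizability therefore cancels at leading order, and $w$ is essentially the contribution of the 3d → f series. Published calculations give $w=4.1(3)$. The second remainder, $\eta=0.13(2)$, describes the weak dispersion of the ultraviolet lines. Both are evaluated in Sec. 3 of the Supplement.

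To express Eq. (4) through $\mathcal D$, we use the 4²P₁/₂ → 4²S₁/₂ branching fraction $p=0.93565(7)$ [12]. We also use two calculated ratios, in which correlation effects largely cancel [9]:

$$
R_P=\mathcal D_{393}/\mathcal D=1.4145(1),\qquad R_D=\mathcal D_{854}/\mathcal D_{866}=1.3421(4).
$$

Decay rates from a common upper level scale as $\omega^3$ times the line strength. Hence

$$
\kappa\equiv\frac{\mathcal D_{854}^2}{\mathcal D^2}=R_D^2\,\frac{1-p}{p}\left(\frac{\omega_{397}}{\omega_{866}}\right)^3=1.2883(17). \tag{6}
$$

The directly measured 4²P₃/₂ branching fractions [13] give the consistent value 1.287(5). Inserting Eq. (6) into Eq. (4), we arrive at

$$
\mathcal D^2=\frac{-\frac65\Delta\alpha_0+\frac15w-\eta}{K},\qquad
K=\frac{2\kappa u_{854}}{15\,\omega_{854}}+\frac{\frac15-u_{397}}{3\omega_{397}}+\frac{R_P^2\left(\frac15-u_{393}\right)}{3\omega_{393}}. \tag{7}
$$

The numerator is $52.895+0.820-0.130=53.585$, and $K=6.42224$. The result is

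$$
\boxed{\mathcal D=2.8885(26)\ ea_0,\qquad \tau(4^2P_{1/2})=6.924(12)\ \text{ns}.} \tag{8}
$$

The 854 nm line supplies 95% of $K$. Its own matrix element, $\mathcal D_{854}=3.2785(21)\,ea_0$, is therefore nearly independent of $p$ and $R_D$.

Table I lists the uncertainties. The two leading terms come from $w$ and $p$. The uncertainty of $w$ is an estimate based on the spread of calculations, not a rigorous bound, and a revised value can be inserted through $\mathcal D=2.8885+0.0054\,(w-4.1)$. The experimental uncertainties are taken as published. Both $\Delta\alpha_0$ and $\lambda_m$ rest on a single experiment each, and an independent repetition is desirable, since the two measurements of $\Delta\alpha_0$ in Sr⁺ disagree (see [4]).

**Table I.** Relative uncertainties of the squared matrix elements, in units of 10⁻³. The column for $\mathcal D^2$ also applies to the 4²P₁/₂ → 4²S₁/₂ decay rate $\gamma_{PS}$.

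| Source | $\mathcal D^2$ | $\mathcal D_{854}^2$ |
|---|---|---|
| Static remainder $w$ | 1.12 | 1.12 |
| Branching fraction $p$ | 1.10 | 0.06 |
| Ratio $R_D$ | 0.57 | 0.03 |
| Magic wavelength $\lambda_m$ | 0.42 | 0.42 |
| Dispersion $\eta$ | 0.37 | 0.37 |
| Static polarizability $\Delta\alpha_0$ | 0.29 | 0.29 |
| Ratio $R_P$, line frequencies | < 0.02 | < 0.02 |
| Total (in quadrature) | 1.79 | 1.29 |

Table II compares our values with earlier ones. Our $\mathcal D$ is independent of the measurement in [8] and agrees with it within 0.9 combined standard deviations. It also agrees with the calculated value 2.898(13) [1]. The fast-beam lifetime of 7.098(20) ns [14] differs from ours by more than seven standard deviations. Our 4²P₃/₂ lifetime lies 2.2 standard deviations above the direct measurement in [9], which differs from [8] in the same direction.

**Table II.** Matrix elements, decay rates and lifetimes. The rate $\gamma_{PD}$ refers to 4²P₁/₂ → 3²D₃/₂.

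| Quantity | This work | Previous |
|---|---|---|
| $\mathcal D$ (ea₀) | 2.8885(26) | 2.8928(43) [8] |
| $\mathcal D_{393}$ (ea₀) | 4.0858(37) | 4.091(6) [8] |
| $\mathcal D_{854}$ (ea₀) | 3.2785(21) | 3.283(6) [9] |
| $\gamma_{PS}/2\pi$ (MHz) | 21.51(4) | 21.57(8) [8] |
| $\gamma_{PD}/2\pi$ (MHz) | 1.479(2) | 1.482(8) [8] |
| $\tau(4^2P_{1/2})$ (ns) | 6.924(12) | 6.904(26) [8] |
| $\tau(4^2P_{3/2})$ (ns) | 6.733(12) | 6.639(42) [9] |

The two determinations can also be averaged. We weight that of [8] by its reported uncertainty of $3.7\times10^{-3}$ in $\gamma_{PS}$, which corresponds to 0.0054 ea₀ in $\mathcal D$, somewhat more than the quoted 0.0043 ea₀. The mean is $\mathcal D=2.8893(23)\,ea_0$, with $\tau=6.920(11)$ ns.

Furthermore, the result can be tested without an intensity calibration. The sublevels $|m|=1/2$ have their own infrared magic wavelength [15], which we predict at 1281.5(2.1) nm. It moves by −6.3 nm per unit of $w$. Measuring it to 0.1 nm would determine $w$ experimentally to about 0.15.

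In summary, a suitably weighted difference of two null measurements determines the principal line strengths of Ca⁺ with little input from structure theory. With existing data, it halves the uncertainty of the 4²P₁/₂ lifetime and brings that of the matrix elements below 10⁻³. Equation (4) applies equally to the S₁/₂ ↔ D₅/₂ transitions of other alkaline-earth ions without nuclear spin.

---

# Supplemental material

## 1 Quantities used to determine $\mathcal D$, $\gamma_{PS}$ and $\tau$

The line frequencies follow from [16]. We use $E_h/h=6579.68392$ THz and take $\lambda_m$ as a vacuum wavelength, corresponding to 283.7949 THz.

| Line | Frequency (THz) | $\omega_k$ | $u_k$ | $s_k/\mathcal D^2$ or $a_k/\mathcal D^2$ | Term in $K$ |
|---|---|---|---|---|---|
| 397 | 755.2228 | 0.1147810 | 0.164426 | 2.90408 | 0.10331 |
| 393 | 761.9050 | 0.1157966 | 0.161092 | 5.75955 | 0.22409 |
| 854 | 350.8629 | 0.0533252 | 1.892146 | 2.68427 | 6.09483 |

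The 866 nm line lies at 346.0002 THz. Equation (6) then reads

$$
\kappa=1.801232\times0.0687757\times10.39911=1.288252 .
$$

Equation (7) gives $\mathcal D^2=8.34364$ and $\mathcal D_{854}^2=10.7487$.

With $c$ the speed of light, the decay rate is

$$
\gamma_{PS}=\frac{2\omega_{397}^3\mathcal D^2}{3c^3}=1.35131\times10^8\ \text{s}^{-1}.
$$

It follows that $\tau=p/\gamma_{PS}$ and $\gamma_{PD}=\gamma_{PS}(1-p)/p$.

The rate from 4²P₃/₂ to the ground state is

$$
\tfrac12R_P^2(\omega_{393}/\omega_{397})^3\gamma_{PS}=1.38806\times10^8\ \text{s}^{-1}.
$$

Dividing the corresponding branching fraction, 0.93463 [9], by this rate gives the lifetime 6.733 ns.

## 2 Angular weights

A state $k$ contributes $2\omega_k|\langle k|d_z|D_{5/2},m\rangle|^2/(\omega_k^2-\omega^2)$ to $\alpha_m$. By the Wigner–Eckart theorem,

$$
g_k(m)=18\begin{pmatrix}J'&1&5/2\\-m&0&m\end{pmatrix}^2 .
$$

The explicit values are as follows.

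| $J'$ | $g(m)$ | $g(1/2)$ | $g(3/2)$ | $g(5/2)$ |
|---|---|---|---|---|
| 3/2 | $\frac{3}{10}\left(\frac{25}{4}-m^2\right)$ | 9/5 | 6/5 | 0 |
| 5/2 | $\frac{12}{35}m^2$ | 3/35 | 27/35 | 15/7 |
| 7/2 | $\frac{3}{28}\left(\frac{49}{4}-m^2\right)$ | 9/7 | 15/14 | 9/14 |

Each row averages to one, which gives the sum in Eq. (3). Each row also satisfies Eq. (2).

In terms of the static scalar and tensor polarizabilities $\alpha^{(0)}$ and $\alpha^{(2)}$ of 3²D₅/₂,

$$
\alpha_m(0)=\alpha^{(0)}+t_m\alpha^{(2)},\qquad t_m=-\tfrac45,\,-\tfrac15,\,1\quad\text{for } |m|=\tfrac12,\,\tfrac32,\,\tfrac52 .
$$

We define the parts not due to the 4p doublet by

$$
r_0=\Delta\alpha_0-a_{854}+s_{397}+s_{393},\qquad r_2=\alpha^{(2)}+a_{854}.
$$

Then $w=r_0+r_2$.

In LS coupling, the f₅/₂ and f₇/₂ terms of a doublet have $a_k$ in the ratio 1:20. An f series of total scalar polarizability $F$ therefore contributes $\frac{43}{35}F$, $\frac{37}{35}F$ and $\frac57F$ to the three sublevels. It contributes $-\frac27F$ to $r_2$.

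## 3 Uncertainties and corrections of the input variables

### 3.1 Static remainder $w$

We evaluate $w$ in four ways. In each, the 4p contributions are either absent or removed with the matrix elements of the same source.

1. The all-order calculation [1] gives $\alpha^{(0)}=31.8$ and $\alpha_S(0)=76.1$. Its matrix elements 2.898, 4.099 and 3.306 give $s_{397}+s_{393}=72.76$ and $a_{854}=22.77$. Thus $r_0=5.69$ and $\sum' s_k\approx3.3$. Reference [9] gives $\alpha^{(2)}=-24.42$ for $\mathcal D_{854}=3.300$, that is, for $a_{854}=22.69$. Thus $r_2=-1.73$ and $w=3.96$.
2. If the tensor remainder is attributed entirely to the f series, then $w=-\frac52r_2=4.33$. This evaluation uses no scalar core or core–valence term.
3. The semiempirical core-potential calculation [17] gives $\alpha^{(0)}+\alpha^{(2)}\approx32.7-25.2=7.5$. Subtracting 3.3 gives $w\approx4.2$.
4. The perturbed coupled-cluster calculation [18], which treats core and valence response together, gives $\alpha^{(0)}+\alpha^{(2)}\approx29.5-22.5=7.0$. Thus $w\approx3.7$.

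These values have a mean of 4.05 and a sample standard deviation of 0.28. They are not all independent, so we do not reduce the spread by averaging, and we adopt $w=4.1(3)$.

We do not use the finite-field calculation [19], whose 3d polarizabilities are in tension with the sum-over-states results. For example, it gives 33.36(31) for the scalar polarizability of 3²D₃/₂, against 31.72(22) in [9]. If $w$ proved wrong by a whole unit, $\mathcal D$ would move by 0.0054 ea₀.

### 3.2 Dispersion $\eta$

The two lowest f doublets are evaluated with the energies and matrix elements tabulated in [1].

| Doublet | Energy above 3²D₅/₂ (cm⁻¹) | Matrix elements (f₅/₂, f₇/₂) | $\sum g(3/2)\,a$ | $u$ | Contribution to $\eta$ |
|---|---|---|---|---|---|
| 4f | 54346 | 0.516, 2.309 | 2.655 | 0.03129 | 0.083 |
| 5f | 64324 | 0.319, 1.428 | 0.858 | 0.02214 | 0.019 |

The whole f series contributes about $r_0-r_2/5=6.0$ to $\alpha_{3/2}(0)$ in evaluation 1 above, and 6.4 in evaluation 2. We therefore allow at most 3.0 for the higher f states and the continuum.

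These states have nonnegative weights and lie at or above the 6f level, at 69747 cm⁻¹. Hence $0<u_k\le0.0188$, and they add between 0 and 0.056 to $\eta$, however their strength is distributed. A rectangular distribution over the resulting interval $[0.102,0.158]$ gives 0.130(16).

The $n$p lines with $n\ge5$ are very weak in Ca⁺, with static contributions of a few hundredths and $u_k<0.05$. Core excitations have $u_k<0.003$. They contribute less than 0.01 to each of the two sums in $\eta$, and these contributions largely cancel. Allowing a further uncertainty of 0.01 for both effects, we obtain $\eta=0.13(2)$.

### 3.3 Magic wavelength

From $du_k/d\ln\omega=2u_k(1+u_k)$,

$$
\frac{dK}{d\ln\omega}=35.254-1.112-2.155=31.99 .
$$

The relative uncertainty of $\lambda_m$ is $8.5\times10^{-5}$. It produces a relative uncertainty of $0.42\times10^{-3}$ in $\mathcal D^2$.

Polarization, field-direction and intensity effects are included in the error budget of [11]. Higher multipoles enter at order $(\omega/c)^2\approx10^{-7}$ times quadrupole polarizabilities of order $10^3$, and are negligible.

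### 3.4 Consistency checks

Subtracting Eq. (3) from the magic condition with unit weight eliminates the whole static scalar background $r_0$:

$$
-\Delta\alpha_0=a_{854}\left(\tfrac15+\tfrac65u_{854}\right)-s_{397}u_{397}-s_{393}u_{393}-\tfrac15r_2+\eta .
$$

With $r_2=-1.73$, this gives $\mathcal D^2=43.603/5.22636$, or $\mathcal D=2.8884$, in agreement with Eq. (8). We prefer Eq. (7) because it is insensitive to the blocking correction and less sensitive to $\kappa$.

Conversely, Eqs. (3) and (8) imply

$$
r_0=-44.079+5.97937\,\mathcal D^2=5.81(11),
$$

compared with the calculated value 5.69. This is the same single constraint in another form, and it depends only weakly on the adopted $w$, since $dr_0/dw=0.19$.

## 4 Total uncertainties

The 854 nm term is a fraction 0.949 of $K$. Linearizing Eq. (7) gives

$$
\frac{\delta\mathcal D^2}{\mathcal D^2}=\frac{-1.2\,\delta\Delta\alpha_0+0.2\,\delta w-\delta\eta}{53.585}+4.98\,\frac{\delta\lambda_m}{\lambda_m}-0.949\,\frac{\delta\kappa}{\kappa},
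$$

with

$$
\frac{\delta\kappa}{\kappa}=2\frac{\delta R_D}{R_D}-\frac{\delta p}{p(1-p)} .
$$

For $\mathcal D_{854}^2=\kappa\mathcal D^2$, the coefficient −0.949 is replaced by +0.051. This yields Table I.

We treat the inputs as uncorrelated. The only shared ingredient is the f series, which enters $w$ and $\eta$ with opposite signs in Eq. (7). Neglecting this correlation slightly overestimates the total.

For $\tau=p/\gamma_{PS}$, the explicit factor $p$ reduces the branching-fraction term from $1.10\times10^{-3}$ to $1.03\times10^{-3}$. The total relative uncertainty is then $1.74\times10^{-3}$.

## 5 Magic wavelength for $|m|=1/2$

By Eq. (1), the second magic wavelength solves

$$
\tfrac95a_{854}(1+u_{854})-s_{397}(1+u_{397})-s_{393}(1+u_{393})+r_0-\tfrac45r_2+\eta'=0,
$$

with the $u_k$ now evaluated at that wavelength.

Our solution has $a_{854}=22.397$, $s_{397}=24.231$, $s_{393}=48.056$, $r_0=5.811$ and $r_2=w-r_0=-1.711$. Scaling $\eta$ by the angular factor $43/37$ and by $\omega^2$ gives $\eta'=0.10$.

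At 1282 nm the left-hand side is

$$
72.535-79.854+7.179+0.10=-0.04,
$$

and its slope is −0.0776 per nm. The root is therefore 1281.5 nm.

Propagating the inputs through Eq. (7) and through $r_0$ gives uncertainties of 1.9 nm from $w$, 0.8 nm from $\kappa$, 0.45 nm from $\lambda_m$ and 0.2 nm from the dispersion terms. Their quadrature sum is 2.1 nm.
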